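\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gm}{\mathbin{\#}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\App}{\mathcal A^{++}}
\newcommand{\Bpp}{\mathcal B^{++}}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fel}{\frac{1}{2}}
\newcommand{\mfel}{{-\frac{1}{2}}}

\begin{document}

\title[Maps preserving the geometric mean]{Maps on positive cones in operator algebras preserving the geometric mean}
\author{Claude}
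\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all maps between the positive definite cones of unital $C^*$-algebras which preserve the geometric mean. No continuity, injectivity or surjectivity is assumed. After a congruence, every such map is additive in logarithmic coordinates and continuous modulo a center. Up to a determinant-like factor, it is the restriction to an invariant subspace of a finite product of commuting *-homomorphisms, *-antihomomorphisms and their pointwise inverses. We deduce that continuity is automatic exactly when the domain algebra has no tracial state. We also describe the bijective preservers, both on positive definite cones of $C^*$-algebras and on positive semidefinite cones of von Neumann algebras without commutative summands.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The geometric mean $\sqrt{ts}$ of two positive numbers is the limit of their power means $((t^p+s^p)/2)^{1/p}$ as $p\to 0$. Its operator version goes back to Pusz and Woronowicz \cite{PW}. For positive invertible operators it is given by
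\[
A\gm B=A^\fel\bigl(A^\mfel BA^\mfel\bigr)^\fel A^\fel .
\]
This is the Kubo-Ando mean \cite{KA} belonging to the square root function, and it is the limit at $p=0$ of the Kubo-Ando power means. It is also the midpoint operation of the natural symmetric space structure on the positive invertible operators. The maps which preserve it are therefore the abstract homomorphisms of that symmetric space. Our aim is to find all of them.

We fix some notation. All $C^*$-algebras are unital. For a $C^*$-algebra $\A$, the symbols $\A_s$, $\A^+$, $\App$ and $Z(\A)$ denote the self-adjoint part, the positive semidefinite cone, the positive definite cone and the center. We write $[X,Y]=XY-YX=(\ad X)Y$. A map $\phi:\App\to\Bpp$ preserves the geometric mean if
\begin{equation}\label{E:main}
\phi(A\gm B)=\phi(A)\gm\phi(B),\quad A,B\in\App .
\end{equation}
Congruences $B\mapsto DBD$ have this property, so we can always arrange that $\phi(I)=I$. Then \eqref{E:main} is equivalent to the Jordan triple identity
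\begin{equation}\label{E:triple}
\phi(ABA)=\phi(A)\phi(B)\phi(A),\quad A,B\in\App ,
\end{equation}
see Lemma \ref{L:alg} below.

Moln\'ar proved in \cite{Mol20} that, for $0<|p|\le 1$, a continuous bijection $\App\to\Bpp$ preserving the Kubo-Ando $p$th power mean is a Jordan *-isomorphism followed by a congruence. (A Jordan *-isomorphism is a linear bijection which preserves squares and adjoints.) His theorem holds for all $C^*$-algebras. For $p=0$ the known descriptions concern special algebras. The continuous bijective solutions of \eqref{E:main} were found for von Neumann factors in \cite{MolGMU} and \cite[Theorem 4]{MolJim}. The continuous solutions of \eqref{E:triple} from the positive definite $n\times n$ matrices into themselves were found in \cite{MolEnd} for $n\ge 3$ and by Moln\'ar and Virosztek \cite{MV} for $n=2$. The bijective preservers on the semidefinite cone $B(H)^+$ were described, without continuity, in \cite{Mol09}. We refer to \cite{Gaal} for a survey.

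Two kinds of examples show that the answer for $p=0$ must look different from the one in \cite{Mol20}. First, if $\alpha:\mathbb R\to\mathbb R$ is any additive function, then $A\mapsto e^{\alpha(\log\det A)}A$ preserves the geometric mean of matrices, so there are discontinuous solutions. Secondly, $A\mapsto A\otimes A^{-1}$, the symmetric powers and the exterior powers are solutions too. We will see that these two phenomena account for everything.

An additive map $L:\A_s\to\B_s$ is called a \emph{Lie triple homomorphism} if
\[
L([[X,Y],Z])=[[L(X),L(Y)],L(Z)],\quad X,Y,Z\in\A_s .
\]
Let $\Z$ be the center of the $C^*$-algebra generated by $I$ and the range of $L$. We say that $L$ is \emph{continuous modulo the center} if the map $X\mapsto L(X)+\Z_s$ from $\A_s$ into $\B_s/\Z_s$ is continuous. Our first theorem linearizes \eqref{E:main} although no regularity is assumed.

\begin{theorem}\label{T:lin}
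Let $\A,\B$ be $C^*$-algebras and let $\phi:\App\to\Bpp$ be an arbitrary map. Then $\phi$ preserves the geometric mean if and only if there are an element $D\in\Bpp$ and an additive Lie triple homomorphism $L:\A_s\to\B_s$, continuous modulo the center, such that
\[
\phi(A)=D\,e^{L(\log A)}D,\quad A\in\App .
\]
\end{theorem}

The theorem also covers the weighted geometric means $A\gm_tB=A^\fel(A^\mfel BA^\mfel)^tA^\fel$, $0<t<1$. By Lemma \ref{L:alg}, the preservers of $\gm_t$ are exactly the maps above for which $L(tX)=tL(X)$, $X\in\A_s$.

We next give the explicit form of the solutions. Since $\B$ can be represented faithfully, we may take $\B=B(H)$. By an \emph{additive trace} we mean an additive map on $\A_s$ which vanishes at all double commutators $[[X,Y],Z]$, $X,Y,Z\in\A_s$. On a full matrix algebra these are the additive functions of the usual trace. If $J$ is a not necessarily unital *-homomorphism or *-antihomomorphism on $\A$, we put $\tilde J(A)=J(A)+I-J(I)$.

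\begin{theorem}\label{T:form}
Let $\A$ be a $C^*$-algebra and $H$ a Hilbert space. A map $\phi:\App\to B(H)^{++}$ preserves the geometric mean if and only if
\begin{equation}\label{E:form}
\phi(A)=D\,e^{\tau(\log A)}\,\Pi(A)|_H\,D,\qquad
\Pi(A)=\tilde J_1(A)^{\epsilon_1}\cdots\tilde J_n(A)^{\epsilon_n},
\end{equation}
for all $A\in\App$, where $D\in B(H)^{++}$, $n\ge 0$, $\epsilon_1,\dots,\epsilon_n\in\{-1,1\}$, and
\begin{itemize}
\item[(a)] $J_1,\dots,J_n:\A\to B(K)$ have mutually commuting ranges, and each of them is a *-homomorphism or a *-antihomomorphism;
\item[(b)] the Hilbert space $K$ contains $H$ as a subspace invariant under every $\Pi(A)$;
\item[(c)] $\tau:\A_s\to B(H)_s$ is an additive trace whose values commute with each other and with every $\Pi(A)|_H$.
\end{itemize}
\end{theorem}

The factor $e^{\tau(\log A)}$ is thus the only possible source of discontinuity. This leads to the following criterion.

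\begin{corollary}\label{C:cont}
If $\A$ has no tracial state, then every map $\phi:\App\to\Bpp$ preserving the geometric mean is continuous, and $\tau=0$ in \eqref{E:form}. If $\A$ has a tracial state, then some discontinuous bijection of $\App$ preserves the geometric mean.
\end{corollary}

For bijections the product $\Pi$ collapses. The next result extends the theorem on factors quoted above to general $C^*$-algebras and removes its continuity assumption.

\begin{theorem}\label{T:iso}
Let $\A,\B$ be $C^*$-algebras, let $\phi:\App\to\Bpp$ be a bijection preserving the geometric mean, and put $D=\phi(I)^\fel$.
\begin{itemize}
\item[(i)] Let $\pi:\B\to B(H_\pi)$ be an irreducible representation with $\dim H_\pi\ge2$. There are a sign $\epsilon_\pi$, a unital *-homomorphism or *-antihomomorphism $J_\pi:\A\to B(H_\pi)$ and a real valued additive trace $\tau_\pi$ such that
\[
\pi(\phi(A))=e^{\tau_\pi(\log A)}\pi(D)J_\pi(A)^{\epsilon_\pi}\pi(D),\quad A\in\App .
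\]
\item[(ii)] Suppose that neither $\A$ nor $\B$ has an irreducible representation of dimension $1$ or $2$. There are a Jordan *-isomorphism $J:\A\to\B$, a central projection $P\in\B$ and an additive trace $\tau:\A_s\to Z(\B)_s$ such that
\begin{equation}\label{E:iso}
\phi(A)=D\,e^{\tau(\log A)}\bigl(PJ(A)+(I-P)J(A)^{-1}\bigr)D,\quad A\in\App .
\end{equation}
\end{itemize}
\end{theorem}

Hence, within the class of algebras in (ii), the set $\App$ with the single operation $\gm$ determines $\A$ up to Jordan *-isomorphism. Examples given after the proof show that both dimensions have to be excluded in (ii).

Our last result is about semidefinite cones. In a von Neumann algebra, $A\gm B$ is defined for all $A,B\ge0$ as the strong limit of $(A+tI)\gm(B+tI)$ as $t\downarrow 0$. On this larger domain the trace and the inverse both disappear.

\begin{theorem}\label{T:semi}
Let $\A,\B$ be von Neumann algebras and assume that $\B$ has no nonzero commutative direct summand. A bijection $\phi:\A^+\to\B^+$ preserves the geometric mean if and only if there are a Jordan *-isomorphism $J:\A\to\B$ and an element $D\in\Bpp$ such that
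\[
\phi(A)=DJ(A)D,\quad A\in\A^+ .
\]
\end{theorem}

For $\A=\B=B(H)$ this is the theorem of \cite{Mol09}. The map $A\mapsto A^2$ on a commutative algebra shows why the assumption on $\B$ is needed.

Let us comment on the proofs and on the origin of the ideas in them. The key step is Lemma \ref{L:est}. It bounds $L$ at an odd Lie series in $X,Y$ by $\|L(X)\|+\|L(Y)\|$, and so allows us to differentiate a map which need not be continuous. The idea of filling a neighbourhood with products of group commutators is van der Waerden's \cite{vdW}. For groups in $C^*$-algebras, related uses of Lie series and of the inverse function theorem are due to Robert \cite{Rob} and to Chand and Robert \cite{CR}. Here the argument is carried out in a Banach space of free Lie series rather than in $\A$, which is why nothing has to be assumed about commutators in $\A$.

To pass from Theorem \ref{T:lin} to Theorem \ref{T:form} we use the classical highest weight method. Tensor models of this kind are familiar from the work of Kirillov and Olshanski on unitary groups (see \cite{Neeb}) and from \cite{BN12,JN}, and Lemma \ref{L:poly} is close to the factorization results of Belti\c t\u a and Neeb \cite{BN15}. Theorem \ref{T:iso} rests on Theorem \ref{T:lin} and a theorem of Bre\v sar \cite{Bre}. Surjective linear Lie triple homomorphisms onto von Neumann algebras were studied by Miers \cite{Mie}. Low dimensional representations are also exceptional in the work of Fogang Takoutsing and Robert on unitary groups \cite{FR}.

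\section{Proofs}

We begin with an observation that will be used repeatedly. For elements $S,T$ of a $C^*$-algebra,
\begin{equation}\label{E:nil}
S=S^*,\quad (\ad S)^nT=0\ \text{ for some } n\quad\Longrightarrow\quad [S,T]=0 .
\end{equation}
Indeed, $t\mapsto e^{itS}Te^{-itS}$ is then a bounded polynomial on $\mathbb R$, hence constant.

\begin{lemma}\label{L:alg}
Let $0<t<1$ and suppose that $\phi:\App\to\Bpp$ preserves $\gm_t$. Then $\phi$ preserves $\gm$. If also $\phi(I)=I$, then $\phi$ satisfies \eqref{E:triple}, and $\phi(A^r)=\phi(A)^r$ for all rational $r$. Conversely, \eqref{E:triple} implies \eqref{E:main}.
\end{lemma}

\begin{proof}
Define $\gm_s$ for all real $s$ by the same formula, and let $S$ be the set of those $s$ for which $\phi$ preserves $\gm_s$. We have $A\gm_{1-s}B=B\gm_sA$ and $A\gm_r(A\gm_sB)=A\gm_{rs}B$. Hence $S$ is closed under $s\mapsto1-s$, under products and under reciprocals of nonzero elements. It follows that $r-s=r(1-s/r)\in S$ for $r,s\in S$, $r\ne0$, and that $-1=(t-1)/(1-t)\in S$. So $S$ is a field and contains $\mathbb Q$. Now use $A^r=I\gm_rA$ and $ABA=B^{-1}\gm_2A$.

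Conversely, \eqref{E:triple} with $B=A^{-1}$ shows that $\phi$ preserves inverses. Since $A\gm B$ is the unique positive solution $X$ of $XA^{-1}X=B$, we obtain \eqref{E:main}.
\end{proof}

The proof of Theorem \ref{T:lin} needs some preparation on Lie series. Let $\mathcal F$ be the real Banach algebra of all formal series $a=\sum c_ww$, taken over the words $w$ in two noncommuting variables $x_1,x_2$, for which
\[
\|a\|=\sum_w(1+\deg w)|c_w|<\infty .
\]
Reversal of words defines an isometric involution $*$ on $\mathcal F$. If $X_1,X_2\in\A_s$ are contractions, then $a\mapsto a(X_1,X_2)$ is a contractive *-homomorphism from $\mathcal F$ into $\A$. We write $a^{(t)}=a(tx_1,tx_2)$.

Let $\fL\subset\mathcal F$ be the closed Lie algebra generated by $x_1,x_2$. It consists of those elements of $\mathcal F$ whose homogeneous components are Lie polynomials. A series is called odd (even) if it has only terms of odd (even) degree. A homogeneous Lie polynomial $a$ of degree $n$ satisfies $a^*=(-1)^{n-1}a$. Thus the odd elements of $\fL$ are its self-adjoint elements, and the even ones are its skew-adjoint elements. Put
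\[
\fD=\{[x_1,p_1]+[x_2,p_2]:p_1,p_2\in\fL\}.
\]
For $d\in\fD$ let $|d|$ be the infimum of $\|p_1\|+\|p_2\|$ over all such representations. With this quotient norm $\fD$ is a Banach space, continuously included in $\fL$.

\begin{lemma}\label{L:series}
The following hold.
\begin{itemize}
\item[(i)] If $a,b\in\fL$, then $[a,b]\in\fD$ and $|[a,b]|\le2\|a\|\|b\|$.
\item[(ii)] Let $k\ge2$ and $0<t\le\fel$. If $a\in\fL$ has no terms of degree less than $k$, then $a^{(t)}\in\fD$ and $|a^{(t)}|\le(2t)^k\|a\|$.
\item[(iii)] There are a rational $\kappa>0$ and a $\delta>0$ with the following property. For $p=(p_1,p_2)\in\fL^2$ put
\[
g(p)=\bigl(e^{p_1}e^{\kappa x_1}e^{-p_1}e^{-\kappa x_1}\bigr)\bigl(e^{p_2}e^{\kappa x_2}e^{-p_2}e^{-\kappa x_2}\bigr).
\]
If $d\in\fD$ and $|d|<\delta$, then $e^d=g(p)$ for some $p\in\fL^2$. If in addition $d$ is odd, then $e^d=g(q)g(q)^*$ for some pair $q$ of even elements of $\fL$.
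\end{itemize}
\end{lemma}

\begin{proof}
(i) For a word $w$ and a polynomial $b$ put
\[
\partial_j(w;b)=\sum_{w=ux_jv}vbu ,
\]
and extend this linearly in the first variable. A telescoping sum gives
\[
[a,b]=[x_1,\partial_1(a;b)]+[x_2,\partial_2(a;b)]
\]
for all polynomials $a,b$. From $\partial_j(aa';b)=\partial_j(a;a'b)+\partial_j(a';ba)$ we get
\[
\partial_j([a,a'];b)=\partial_j(a;[a',b])-\partial_j(a';[a,b]).
\]
Since $\partial_j(x_i;b)=\delta_{ij}b$, induction on the degree of $a$ shows that $\partial_j(a;b)$ is a Lie polynomial whenever $a$ and $b$ are. If $a,b$ are homogeneous of degrees $k\le l$, then
\[
\|\partial_1(a;b)\|+\|\partial_2(a;b)\|\le k(k+l)\frac{\|a\|}{1+k}\frac{\|b\|}{1+l}\le2\|a\|\|b\| .
\]
If $k>l$, we exchange $a$ and $b$. The norm of $\mathcal F$ is additive over homogeneous components, so (i) follows by summation.

(ii) Let $a_n=\sum c_ww$ be the component of $a$ of degree $n\ge2$. By the Dynkin-Specht-Wever theorem, $a_n=\frac1n\sum c_w[w]$, where $[w]$ is the right nested bracket of the letters of $w$. If $w=x_jw'$, then $[w]=[x_j,[w']]$ and $\|[w']\|\le n2^{n-2}$. Hence $|a_n|\le2^n\|a_n\|$, and (ii) follows.

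(iii) Let $\fG=\mathbb Rx_1\oplus\mathbb Rx_2\oplus\fD$. By (i), $\fG$ is a Banach Lie algebra, and $\ad$ is a bounded linear map from $\fL$ into the bounded operators on $\fG$. So $p_j\mapsto e^{\ad p_j}x_j$ is analytic from $\fL$ into $\fG$. The element $g(p)$ is a product of the exponentials of $\kappa e^{\ad p_j}x_j$ and $-\kappa x_j$, $j=1,2$. For small $\kappa$, the Baker-Campbell-Hausdorff series in $\fG$ therefore shows that $\Theta(p)=\log g(p)$ is an analytic $\fG$-valued function of $p$ near $0$. The series $\Theta(p)$ has no linear term, so it lies in $\fD$. We have $\Theta(0)=0$. The derivative can be computed in $\mathcal F$, and it is
\[
\Theta'(0)p=\sum_j\bigl(1-e^{\kappa\ad x_j}\bigr)p_j
=-\kappa\sum_j\Bigl[x_j,\frac{e^{\kappa\ad x_j}-1}{\kappa\ad x_j}\,p_j\Bigr].
\]
For small $\kappa$ the fractions are invertible operators on $\fL$, so $\Theta'(0)$ maps $\fL^2$ onto $\fD$. By Graves' theorem \cite{Gra}, a $C^1$ map between Banach spaces whose derivative at a point is surjective covers a neighbourhood of the image of that point. This proves the first assertion.

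In the same way, $q\mapsto\log(g(q)g(q)^*)$ is analytic near $0$ as a map from the pairs of even elements of $\fL$ into the closed subspace of odd elements of $\fD$. Its derivative at $0$ is
\[
q\longmapsto-2\kappa\sum_j\Bigl[x_j,\frac{\sinh(\kappa\ad x_j)}{\kappa\ad x_j}\,q_j\Bigr].
\]
For small $\kappa$ these fractions are invertible on the even part of $\fL$. Every odd element of $\fD$ is of the form $\sum_j[x_j,q_j]$ with even $q_j$. So the derivative is surjective, and Graves' theorem applies again.
\end{proof}

\begin{lemma}\label{L:est}
Suppose that $\phi:\App\to\Bpp$ satisfies \eqref{E:main} and $\phi(I)=I$. Put $L(X)=\log\phi(e^X)$, $X\in\A_s$. There is an absolute constant $c$ such that
\begin{equation}\label{E:est}
\|L(d(X_1,X_2))\|\le c\,|d|\,\bigl(\|L(X_1)\|+\|L(X_2)\|\bigr)
\end{equation}
for every odd $d\in\fD$ and all $X_1,X_2\in\A_s$ of norm at most $\fel$.
\end{lemma}

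\begin{proof}
By Lemma \ref{L:alg}, $L(rX)=rL(X)$ for rational $r$. Let $G$ be the group generated by $\App$. It is invariant under conjugation by unitaries. By the polar decomposition it is therefore a normal subgroup of the group of invertible elements of $\A$.

Let $g=A_1\cdots A_n$ with $A_i\in\App$, and let $\hat g=\phi(A_1)\cdots\phi(A_n)$. By \eqref{E:triple}, $\phi(gBg^*)=\hat g\phi(B)\hat g^*$ for all $B\in\App$. The Thompson metric $d_T(A,B)=\|\log(A^\mfel BA^\mfel)\|$ on $\Bpp$ is invariant under $B\mapsto\hat gB\hat g^*$. So the triangle inequality shows that the function
\[
\ell(g)=d_T(I,\phi(gg^*))=\|\log\phi(gg^*)\|,\quad g\in G,
\]
satisfies $\ell(gh)\le\ell(g)+\ell(h)$. Moreover, $\ell$ vanishes on the unitary elements of $G$, and $\ell(e^X)=2\|L(X)\|$ for $X\in\A_s$.

We claim that $e^{q(X_1,X_2)}$ is a unitary element of $G$ for every even $q\in\fL$. It is unitary because $q^*=-q$. By Lemma \ref{L:series}(ii), $q^{(1/2)}\in\fD$. For large $n$, part (iii) gives $\exp(q^{(1/2)}/n)=g(p)$ with some $p\in\fL^2$. We evaluate this identity at $(2X_1,2X_2)$. The right hand side becomes a product of conjugates of positive definite elements, so it lies in $G$. The left hand side becomes $\exp(q(X_1,X_2)/n)$. Taking the $n$th power proves the claim.

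Now let $d\in\fD$ be odd with $|d|<\delta$, and write $e^d=g(q)g(q)^*$ with even $q_1,q_2$. Let $g\in G$ be the value of $g(q)$ at $(X_1,X_2)$. By the claim, four of its eight factors are unitary elements of $G$. The others are $e^{\pm\kappa X_j}$. Hence
\[
\|L(d(X_1,X_2))\|=\ell(g)\le4\kappa\bigl(\|L(X_1)\|+\|L(X_2)\|\bigr).
\]
Rational homogeneity of $L$ now gives \eqref{E:est} with $c=4\kappa/\delta$.
\end{proof}

\begin{proof}[Proof of the necessity part of Theorem \ref{T:lin}]
Put $D=\phi(I)^\fel$. Replacing $\phi$ by $D^{-1}\phi(\cdot)D^{-1}$, we may assume that $\phi(I)=I$. Let $L$ be as in Lemma \ref{L:est}, and write
\[
X\star Y=\log\bigl(e^{X/2}e^Ye^{X/2}\bigr).
\]
By Lemma \ref{L:alg} we have $L(X\star Y)=L(X)\star L(Y)$ and $L(rX)=rL(X)$ for rational $r$. The formal series $x_1\star x_2$ is an odd Lie series, and it begins with
\begin{equation}\label{E:bch}
x_1\star x_2=x_1+x_2+\tfrac1{12}[x_2,[x_2,x_1]]-\tfrac1{24}[x_1,[x_1,x_2]]+\cdots .
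\end{equation}

Fix $X,Y\in\A_s$. Let $a$ be an odd Lie series without terms of degree less than $k$, where $k\ge3$, and suppose that $a^{(r)}\in\fL$ for some $r>0$. Then
\begin{equation}\label{E:O}
\|L(a(tX,tY))\|=O(t^k),\quad t\downarrow0 .
\end{equation}
To see this, choose $s>0$ with $\|sX\|,\|sY\|\le\fel$. Then $a(tX,tY)$ is the value of $(a^{(r)})^{(t/(rs))}$ at $(sX,sY)$, and we can apply Lemma \ref{L:series}(ii) and \eqref{E:est}.

We first take $a=(-x_1-x_2)\star(x_1\star x_2)$ and $k=3$. For rational $t\downarrow0$ we have
\begin{align*}
L(a(tX,tY))&=\bigl(-tL(X+Y)\bigr)\star\bigl(tL(X)\star tL(Y)\bigr)\\
&=t\bigl(L(X)+L(Y)-L(X+Y)\bigr)+O(t^3).
\end{align*}
Comparison with \eqref{E:O} shows that $L$ is additive.

Next we take for $a$ the sum of the terms of degree at least $5$ in \eqref{E:bch}. By additivity and \eqref{E:O}, we may compare the coefficients of $t^3$ in the identity $L(tX\star tY)=tL(X)\star tL(Y)$, $t\in\mathbb Q$. Thus $L$ preserves the cubic term of \eqref{E:bch}. Replacing $X$ by $-X$ and adding, we obtain
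\[
L([X,[X,Y]])=[L(X),[L(X),L(Y)]].
\]
By polarization, $L$ preserves $S(X,Z;Y)=[X,[Z,Y]]+[Z,[X,Y]]$. The Jacobi identity gives $S(X,Y;Z)-S(X,Z;Y)=3[X,[Y,Z]]$. So $L$ is a Lie triple homomorphism.

It remains to prove continuity modulo the center. Let $\mathfrak S$ be the set of all limits $T=\lim L(X_n)$ with $X_n\to0$. This is a closed $\mathbb Q$-linear, hence real linear, subspace of $\B_s$. Given such $T$ and $X_n$, choose rational numbers $r_n>2\|X_n\|$ tending to $0$. Let $\|Y\|\le\fel$. Applying \eqref{E:est} to $d=[x_1,[x_1,x_2]]$ at $(X_n/r_n,Y)$, we get
\[
\|[L(X_n),[L(X_n),L(Y)]]\|\le c\,|d|\,\bigl(r_n\|L(X_n)\|+r_n^2\|L(Y)\|\bigr)\longrightarrow0 .
\]
So $[T,[T,L(Y)]]=0$, and $T$ commutes with the range of $L$ by \eqref{E:nil}. This shows that $\mathfrak S\subset\Z_s$.

The map $X\mapsto L(X)+\mathfrak S$ has closed graph. Indeed, let $X_n\to X$ and $L(X_n)+T_n\to T$ with $T_n\in\mathfrak S$. Choose $W_n\to0$ with $L(W_n)-T_n\to0$. Then $L(X_n+W_n-X)\to T-L(X)$, so $T-L(X)\in\mathfrak S$. A closed $\mathbb Q$-linear graph is real linear, and the closed graph theorem shows that the map is continuous. Since $\mathfrak S\subset\Z_s$, we are done.
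\end{proof}

The sufficiency part of Theorem \ref{T:lin} will be proved together with Theorem \ref{T:form}. For this we need three more lemmas. By a \emph{Lie representation} of a $C^*$-algebra we mean a bounded complex linear map $\rho$ into some $B(H)$ such that $\rho(a^*)=\rho(a)^*$ and $\rho([a,b])=[\rho(a),\rho(b)]$.

We will use the following consequence of the type decomposition. Given $k\ge1$, every von Neumann algebra is a finite direct sum of algebras of type I$_n$ with $n<k^2$, and of one further algebra whose unit is a sum of orthogonal projections
\begin{equation}\label{E:proj}
f_0\precsim f_1\sim f_2\sim\dots\sim f_k .
\end{equation}
For a summand of type I$_n$ with $k^2\le n<\infty$, divide $n$ by $k$ with remainder. For all other types one can take $f_0=0$.

\begin{lemma}\label{L:poly}
Let $r$ be a projection in a von Neumann algebra $\mathcal S$, and let $\lambda$ be a Lie representation of $\R=r\mathcal Sr$ on a Hilbert space $F$. Suppose that the spectrum of $\lambda(f)$ consists of nonnegative integers for every projection $f\in\R$. Then there are a Hilbert space $K\supset F$ and finitely many *-homomorphisms $\theta_i:\mathcal S\to B(K)$ with mutually commuting ranges such that
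\[
\theta_i(1-r)\xi=0,\qquad \lambda(a)\xi=\sum_i\theta_i(a)\xi,\qquad a\in\R,\ \xi\in F .
\]
\end{lemma}

\begin{proof}
The conclusion passes to finite direct sums, since the $\theta_i$ need not be unital. So we may assume that $\lambda(r)=mI$ for an integer $m$. If $m=0$, then $\lambda$ vanishes on all projections and hence on $\R$. Let $m\ge1$.

For $a\in\R$ near $r$ put $\Phi(a)=\exp\lambda(\log a)$. If $b=\sum t_jf_j$ with orthogonal projections $f_j$ of sum $r$, then $\Phi(r+sb)=\prod_j(1+st_j)^{\lambda(f_j)}$. This is a polynomial in $s$ of degree at most $m$. Such elements $b$, with real $t_j$, are dense in $\R_s$. Hence the terms of degree greater than $m$ in the Taylor series of $\Phi$ vanish on $\R_s$, and therefore on $\R$. Thus $\Phi$ extends to a continuous polynomial map on $\R$. The identities
\[
\Phi(ab)=\Phi(a)\Phi(b),\qquad\Phi(a^*)=\Phi(a)^*,\qquad\Phi(sa)=s^m\Phi(a)
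\]
hold for $a,b$ near $r$ and $s$ near $1$, the first one by the Baker-Campbell-Hausdorff formula. So they hold everywhere.

Let $\sym$ denote the average over all permutations of the factors in the algebraic tensor power $\R^{\otimes m}$. Its range is a *-algebra spanned by the elements $a^{\otimes m}$. By polarization, this algebra has a unital *-representation $\Lambda$ on $F$ with $\Lambda(a^{\otimes m})=\Phi(a)$, and $\Lambda\circ\sym$ is continuous as an $m$-linear map. Differentiating at $r$ gives
\begin{equation}\label{E:diff}
\Lambda(a\otimes r\otimes\dots\otimes r+\dots+r\otimes\dots\otimes r\otimes a)=\lambda(a).
\end{equation}

We claim that $\Lambda(\sym(x^*x))\ge0$ for all $x\in\R^{\otimes m}$. Write $\R=\R_1\oplus\R_2$, where $\R_1$ is a finite sum of algebras of type I$_n$, $n<\infty$, and $\R_2$ has projections \eqref{E:proj} with $k=m$. Let $z$ be the unit of $\R_1$. Every finite subset of $\R_1$ can be approximated in norm from a finite dimensional *-subalgebra containing $z$. So in proving the claim we may assume that $\R_1$ is finite dimensional. Cutting $x$ by central projections and permuting the factors, we may also assume that $x\in\R_1^{\otimes i}\otimes\R_2^{\otimes(m-i)}$ for some $i$. Put
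\[
g=z^{\otimes i}\otimes f_1\otimes\dots\otimes f_{m-i}.
\]
By \eqref{E:proj}, the unit of $\R_1^{\otimes i}\otimes\R_2^{\otimes(m-i)}$ is a finite sum of elements $w^*gw$. Hence $x^*x=\sum_w(gwx)^*(gwx)$, and we may further assume that $x=gx$.

Write $x=\sum_s a_s\otimes c_s$, where $a_s\in\R_1^{\otimes i}$ and $c_s=(f_1\otimes\dots\otimes f_{m-i})c_s$. The matrix $(\sym(a_s^*a_t))_{s,t}$ is positive over the finite dimensional $C^*$-algebra of symmetric tensors in $\R_1^{\otimes i}$. So it equals $(\sum_ub_{us}^*b_{ut})_{s,t}$ with symmetric tensors $b_{us}$. Put $y_u=\sum_sb_{us}\otimes c_s$. Then $\sym(x^*x)=\sum_u\sym(y_u^*y_u)$. The element $y_u=gy_u$ is fixed by the permutations of the first $i$ factors. Every other permutation moves $g$ to a projection orthogonal to $g$. It follows that
\[
\sym(y_u^*y_u)=\frac{m!}{i!}\,\sym(y_u)^*\sym(y_u),
\]
and the claim is proved.

For $\xi\in F$, the positive functional $x\mapsto\langle\Lambda(\sym x)\xi,\xi\rangle$ on $\R^{\otimes m}$ has norm $\|\xi\|^2$ with respect to the maximal $C^*$-norm. Hence $\Lambda$ is contractive for that norm. The maximal $m$th tensor power of $\R$ embeds isometrically into that of $\mathcal S$, because $a\mapsto rar$ is a contractive completely positive projection onto $\R$; see \cite[Theorem 3.5.3]{BO}. A representation of a $C^*$-subalgebra can be extended to the whole algebra on a larger Hilbert space \cite[2.10.2]{Dix}. We extend $\Lambda$ in this way to the maximal tensor power of $\mathcal S$ and let $\theta_i$ be the restriction of the extension to the $i$th factor. Then $\theta_1(r)\cdots\theta_m(r)$ is the identity on $F$, so $\theta_i(1-r)F=0$. The formula for $\lambda$ follows from \eqref{E:diff}.
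\end{proof}

\begin{lemma}\label{L:rep}
Let $\rho$ be a Lie representation of a $C^*$-algebra $\N$ on $H$, and put $\M=\rho(\N)''$. There are a Hilbert space $K\supset H$, finitely many maps $J_i:\N\to B(K)$ as in Theorem \ref{T:form}(a), signs $\epsilon_i$, and a bounded *-preserving linear map $\tau:\N\to Z(\M)$ vanishing on commutators, such that
\[
\rho(a)\xi=\tau(a)\xi+\sum_i\epsilon_iJ_i(a)\xi,\quad a\in\N,\ \xi\in H .
\]
\end{lemma}

\begin{proof}
Multiplication is separately weak* continuous, so the weak* continuous extension of $\rho$ to the bidual is a Lie representation with values in $\M$. We may therefore assume that $\N$ is a von Neumann algebra. We are also free to split $H$ by finitely many central projections of $\M$. We first record two general facts.

\emph{Highest weight vectors.} Let $1=p_1+\dots+p_l$ be an ordered partition into projections, and put
\[
\mathcal U=\sum_{i<j}p_i\N p_j,\qquad\mathcal D=\sum_ip_i\N p_i,\qquad E=\{\xi\in H:\rho(\mathcal U)\xi=0\}.
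\]
The space $E$ is invariant under $\rho(\mathcal D)$. Let $h=\sum jp_j$, and let $T$ be a product of $n$ operators taken from the spaces $\rho(p_i\N p_j)$, $i<j$. Then $[T,\rho(h)]=sT$ with some $s\ge n$, so $T=0$ if $n>2\|\rho(h)\|$. Thus every nonzero invariant subspace of $\rho$ contains a nonzero vector of $E$. Consequently $E$ is cyclic.

Using the commutation relations, we can reorder any product $\rho(a_1)\cdots\rho(a_n)$ so that factors from $\rho(\mathcal U^*)$ stand on the left and factors from $\rho(\mathcal U)$ on the right. Its compression to $E$ is therefore a polynomial in operators from $\rho(\mathcal D)|_E$, given by a formula which does not depend on $\rho$. This has two consequences.
\begin{itemize}
\item[(H1)] The projection onto $E$ belongs to $\M$ and has central support $I$, and the corresponding corner of $\M$ is $(\rho(\mathcal D)|_E)''$. So restriction to $E$ is a *-isomorphism from $Z(\M)$ onto the center of $(\rho(\mathcal D)|_E)''$.
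\item[(H2)] Let $F\subset E$ be a closed cyclic subspace invariant under $\rho(\mathcal D)$, and let $\sigma$ be a Lie representation of $\N$ on $K$. An isometry $F\to K$ which intertwines the actions of $\mathcal D+\mathcal U$ extends to an isometry $H\to K$ which intertwines $\rho$ and $\sigma$.
\end{itemize}

\emph{Integrality.} Let $v\in\N$ be a partial isometry with $v^2=0$, and put $T=\rho(vv^*-v^*v)$. Then $[T,\rho(v)]=2\rho(v)$, so $\rho(v)$ is nilpotent. If $\rho(v)\xi=0$, the usual $\mathfrak{sl}_2$ computation gives
\begin{equation}\label{E:sl2}
\rho(v)^n\rho(v^*)^n\xi=n!\,T(T-I)\cdots(T-(n-1)I)\xi .
\end{equation}
Hence the spectrum of $T$ on $\ker\rho(v)$ consists of nonnegative integers. The case $n=1$ shows that $\rho(v)\xi=T\xi=0$ implies $\rho(v^*)\xi=0$.

\emph{Removing a trace.} Fix an integer $k>\|\rho\|+1$. Write $\N$ as a finite direct sum of algebras $\N_t$, where the unit of $\N_t$ is a sum of orthogonal projections $f^t_0\precsim f^t_1\sim\dots\sim f^t_{k_t}$, and either $f^t_1$ is abelian or $k_t=k$. Order all these projections lexicographically in $(t,i)$ and form $\mathcal U,\mathcal D,E$. The operators $\rho(f^t_i-f^t_{i+1})|_E$, $1\le i<k_t$, are central in $(\rho(\mathcal D)|_E)''$, and their spectra are finite sets of nonnegative integers. By (H1), after splitting $H$ we may assume that they are scalars.

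For every $t$ there is an index $j=j_t\ge1$ such that $\rho(f^t_j\N f^t_j)|_E$ is commutative. This is clear if $f^t_1$ is abelian. Otherwise the $k-1$ integers above have sum at most $\|\rho\|<k-1$, so $\rho(f^t_j-f^t_{j+1})E=0$ for some $j$. Choose $v$ with $vv^*=f^t_j$ and $v^*v=f^t_{j+1}$. Then $\rho(v^*)E=0$. For $a\in f^t_j\N f^t_j$ we have $av\in\mathcal U$ and $[av,v^*]=a-v^*av$. So $\rho(a)=\rho(v^*av)$ on $E$, and the latter operator commutes with $\rho(f^t_j\N f^t_j)$.

Put
\[
e_+=\sum_t\sum_{i<j_t}f^t_i,\qquad e=\sum_tf^t_{j_t},\qquad e_-=\sum_t\sum_{i>j_t}f^t_i .
\]
There are finitely many partial isometries $v_l$ with $v_1=e$, $v_l^*v_l\le e$ and $\sum v_lv_l^*=1$. The operators in $\rho(e\N e)|_E$ are central in $(\rho(\mathcal D)|_E)''$. By (H1), the formula
\[
\tau(a)|_E=\sum_l\rho(v_l^*av_l)|_E
\]
defines a bounded *-preserving linear map $\tau:\N\to Z(\M)$. It vanishes on commutators, since
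\[
\sum_lv_l^*[a,b]v_l=\sum_{l,n}[v_l^*av_n,v_n^*bv_l].
\]
In particular $\tau(\mathcal U)=0$. Thus $\rho-\tau$ is a Lie representation with the same space $E$. We replace $\rho$ by $\rho-\tau$. Then $\rho(e\N e)E=0$, and it remains to prove the assertion with $\tau=0$.

\emph{The dilation.} Let $F$ be the common kernel of the operators $\rho(a)$ with $a\in(e_++e)\N(e+e_-)$. It contains $E$, so it is cyclic. It is a subspace of the kind considered in (H2) for the partition $1=e_++e+e_-$.

Every projection $f\in\N$ is a finite orthogonal sum of projections $\precsim e$. Indeed, the increments of the sequence $f\wedge(v_1v_1^*+\dots+v_lv_l^*)$ have this property. If $f\le e_+$ and $f\precsim e$, choose $v$ with $vv^*=f$ and $v^*v\le e$. Then $\rho(v)$ and $\rho(v^*v)$ vanish on $F$, so by \eqref{E:sl2} the spectrum of $\rho(f)|_F$ consists of nonnegative integers. Adding commuting operators, we obtain the same for every projection $f\le e_+$. Similarly, it holds for $-\rho(f)|_F$ whenever $f\le e_-$.

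We can now apply Lemma \ref{L:poly} with
\[
\mathcal S=\N\oplus\N^{\mathrm{op}},\qquad r=e_+\oplus e_-,\qquad\lambda(a\oplus b)=(\rho(a)-\rho(b))|_F .
\]
With the resulting maps $\theta_i$, put
\[
\sigma(a)=\sum_i\theta_i(a\oplus0)-\sum_i\theta_i(0\oplus a),\quad a\in\N .
\]
The first sum consists of *-homomorphisms and the second of *-antihomomorphisms, and all their ranges commute with each other. So $\sigma$ is a Lie representation of the required form. For $\xi\in F$ we have
\[
\sigma(a)\xi=\sum_i\theta_i\bigl(ae_+\oplus(-e_-a)\bigr)\xi .
\]
This is $0$ if $a\in(e_++e)\N(e+e_-)$, and it is $\rho(a)\xi$ if $a\in e_+\N e_++e_-\N e_-$. By (H2), the inclusion $F\subset K$ extends to an isometry $H\to K$ intertwining $\rho$ and $\sigma$. Identifying $H$ with its image finishes the proof.
\end{proof}

\begin{lemma}\label{L:trace}
Every additive trace $\tau$ on $\A_s$ satisfies $\tau(X\star Y)=\tau(X)+\tau(Y)$ for all $X,Y\in\A_s$.
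\end{lemma}

\begin{proof}
Let $Z(t)=(tX)\star Y$, $0\le t\le1$. Differentiating $e^{Z(t)}=e^{tX/2}e^Ye^{tX/2}$, we find that
\[
Z'(t)=h(\ad Z(t))X,\qquad h(z)=\tfrac z2\coth\tfrac z2=1+(e^z-1)^2k(z),
\]
where $k$ is holomorphic near the real axis. We regard $\ad X$, $\ad Y$ and $\zeta=\ad Z(\cdot)$ as elements of the Banach algebra $\mathcal E$ of continuous functions from $[0,1]$ into the bounded operators on $\A$. The spectrum of $\zeta$ is real. Consider the right ideal
\[
\mathcal I=\sum_{U,V\in\{X,Y\}}(\ad U)(\ad V)\,\mathcal E .
\]
Expanding $e^\zeta=e^{t\ad X/2}e^{\ad Y}e^{t\ad X/2}$, we see that $e^\zeta-1\in t\ad X+\ad Y+\mathcal I$. It follows that $(e^\zeta-1)^2\in\mathcal I$, and so $h(\zeta)-1\in\mathcal I$. Integration over $[0,1]$ gives
\[
X\star Y-X-Y=\sum_{U,V\in\{X,Y\}}[U,[V,W_{UV}]]
\]
with some $W_{UV}\in\A$. Taking self-adjoint parts, we may assume that $W_{UV}\in\A_s$. Then $\tau$ vanishes on the right hand side.
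\end{proof}

\begin{proof}[Proof of Theorem \ref{T:form} and of the sufficiency part of Theorem \ref{T:lin}]
Each of the maps $A\mapsto\tilde J_i(A)^{\epsilon_i}$ satisfies \eqref{E:triple}. By Lemma \ref{L:trace}, so does $A\mapsto e^{\tau(\log A)}$. This identity passes to products of maps with commuting ranges and to restrictions to invariant subspaces. By Lemma \ref{L:alg}, every map of the form \eqref{E:form} therefore preserves the geometric mean.

Let now $L:\A_s\to B(H)_s$ be an additive Lie triple homomorphism which is continuous modulo the center. To finish the proofs of both theorems, it suffices to show that $A\mapsto e^{L(\log A)}$ is of the form \eqref{E:form}.

Put $\M=L(\A_s)''$ and $\N=\A^{**}$, and write $\equiv$ for equality modulo $Z(\M)$. Commutative von Neumann algebras are injective, so there is a bounded linear projection $\mathsf P$ from $\M_s$ onto $Z(\M)_s$. The map $L-\mathsf PL$ is continuous and additive, hence bounded and real linear. It extends to a weak* continuous *-preserving linear map $L_1:\N\to\M$. By separate weak* continuity of multiplication,
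\begin{equation}\label{E:L1}
L_1([[a,b],c])\equiv[[L_1(a),L_1(b)],L_1(c)],\quad a,b,c\in\N .
\end{equation}
By \eqref{E:L1} and \eqref{E:nil}, $L_1$ sends commuting self-adjoint elements to commuting elements. In particular, it maps $Z(\N)$ into $Z(\M)$.

Let $\N_0$ be the norm closed span of the commutators in $\N$, and let $\mathcal C$ be the center of the finite part of $\N$. The space $\N_0$ contains the properly infinite part. In the finite part it is the kernel of the center valued trace, by Dixmier's approximation theorem. So $\N=\N_0\oplus\mathcal C$.

We need the following fact, cf.\ \cite{ABEV}. \emph{Let $\omega:\N\times\N\to\M$ be a bounded bilinear map which vanishes at all commuting self-adjoint pairs. Then there is a unique bounded linear map $T:\N\to\M$ with $T([a,b])=\omega(a,b)$ and $T(\mathcal C)=0$.} To prove it, let $f\in\M^*$. Polarizing $\omega(a,a)=\omega(a^2,a)=0$ gives $\omega(a^2,b)=\omega(a,ab+ba)$. Thus $a\mapsto f(\omega(a,\cdot))$ is a bounded Jordan derivation from $\N$ into $\N^*$. By Johnson \cite{Joh}, every bounded Jordan derivation from a $C^*$-algebra into a Banach bimodule is a derivation. By Haagerup \cite{Haa}, every derivation from a $C^*$-algebra into its dual is inner. So $f(\omega(a,b))=g([a,b])$ for some $g\in\N^*$. Since $f$ was arbitrary, $T$ is well defined on the span of the commutators, and it is bounded there by the uniform boundedness principle. This proves the fact.

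We apply it to $\omega(a,b)=[L_1(a),L_1(b)]$ and call the resulting map $M$. It is *-preserving, and
\[
[M(a),L_1(b)]\equiv L_1([a,b]),\quad a,b\in\N .
\]
Indeed, this follows from \eqref{E:L1} for $a\in\N_0$, and it is trivial for $a\in\mathcal C$. By \eqref{E:nil}, the left hand side vanishes at commuting self-adjoint pairs. A second application of the fact gives a *-preserving map $L_0$ with $L_0([a,b])=[M(a),L_1(b)]$ and $L_0(\mathcal C)=0$. We have $L_0\equiv L_1$ both on $\N_0$ and on $\mathcal C$. Consequently
\[
[L_0(a),L_0(b)]=M([a,b]),\qquad[M(a),L_0(b)]=L_0([a,b]).
\]
By the Jacobi identity, $[M(a),M(b)]=M([a,b])$ holds when $b$ is a commutator, and hence for all $b$. These three relations show that
\[
\rho(a\oplus b)=\tfrac12(M+L_0)(a)+\tfrac12(M-L_0)(b)
\]
is a Lie representation of $\A\oplus\A$ with values in $\M$. Moreover, $L_0(X)=\rho(X\oplus(-X))$.

We apply Lemma \ref{L:rep} to $\rho$ and restrict each of the resulting maps to the two copies of $\A$. This gives maps $J_1,\dots,J_n$ as in (a) and signs $\epsilon_i$ such that $H$ is invariant under every $S(X)=\sum\epsilon_iJ_i(X)$, and $L_0(X)-S(X)|_H$ is central in $\rho(\A\oplus\A)''$. The latter algebra and $Z(\M)$ together generate $\M$. Hence
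\[
\tau(X)=L(X)-S(X)|_H
\]
belongs to $Z(\M)_s$. Both $L$ and $S(\cdot)|_H$ are Lie triple homomorphisms into $\M$, so $\tau$ is an additive trace. Finally, $e^{S(\log A)}=\Pi(A)$, and therefore $e^{L(\log A)}=e^{\tau(\log A)}\Pi(A)|_H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cont}]
By a theorem of Pop \cite{Pop}, every element of a unital $C^*$-algebra without tracial states is a finite sum of commutators. Applying this twice and taking self-adjoint parts, we see that every element of $\A_s$ is a finite sum of double commutators of self-adjoint elements. So every additive trace is zero, and the map \eqref{E:form} is continuous.

Suppose now that $f$ is a tracial state of $\A$. Using a Hamel basis, choose an additive function $\alpha:\mathbb R\to\mathbb R$ with $\alpha\ne0$ and $\alpha\circ\alpha=0$. Such a function is discontinuous. By Lemmas \ref{L:trace} and \ref{L:alg}, the discontinuous map $A\mapsto e^{\alpha(f(\log A))}A$ preserves the geometric mean. Its inverse is obtained by replacing $\alpha$ with $-\alpha$.
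\end{proof}

For the description of the bijections we use the following special case of \cite[Theorem 2]{Bre}. Let $\theta$ be a linear bijection between two factors, neither of type I$_1$ or I$_2$, such that $[\theta(a^2),\theta(a)]=0$ for all $a$. Then $\theta(a)=c\varphi(a)+f(a)I$, where $c\ne0$ is a scalar, $\varphi$ is an algebra isomorphism or antiisomorphism, and $f$ is a linear functional.

\begin{proof}[Proof of Theorem \ref{T:iso}]
We may assume that $D=I$. The map $L:\A_s\to\B_s$ of Theorem \ref{T:lin} is then bijective, and $L^{-1}$ belongs to $\phi^{-1}$. Put $\N=\A^{**}$ and $\M=\B^{**}$. Applying the construction leading to \eqref{E:L1} to $L$ and to $L^{-1}$ in the universal representations, we obtain maps $L_1:\N\to\M$ and $L_1':\M\to\N$. Both preserve the commutativity of self-adjoint elements and map center into center. By weak* continuity, they are inverse to each other modulo the centers.

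(i) We start with an observation valid in any von Neumann algebra $\N$. Suppose that $\N=\N_1+\N_2$, where the *-subspaces $\N_1,\N_2$ are each other's commutants in $\N$. Then there is a central projection $y$ such that $y\N$ has no nonzero commutative summand and
\begin{equation}\label{E:split}
\N_1=y\N+Z(\N),\qquad\N_2=(1-y)\N+Z(\N).
\end{equation}
Indeed, $\N_1$ and $\N_2$ are von Neumann algebras with center $Z(\N)$. Since $[\N,\N_1]\subset\N_1$, for $a,a'\in\N_1$ and $b,b'\in\N_2$ we have
\[
[a,a'][b,b']=[[ab,a'],b']=0 .
\]
Let $y$ be the unit of the weak* closed ideal of $\N_1$ generated by its commutators. Then $(1-y)\N_1$ and $y\N_2$ are commutative, hence central, and \eqref{E:split} follows.

We extend $\pi$ to $\M$. It identifies $z\M$ with $B(H_\pi)$ for a minimal central projection $z$. The observation applies to the preimages $\N_1,\N_2$ of $z\M+Z(\M)$ and $(1-z)\M+Z(\M)$ under $L_1$, and it gives a central projection $y\ne0$.

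We claim that $y\N$ is a factor. Let $y'\le y$ be a central projection. We apply the observation in $\M$ to $L_1(y'\N)+Z(\M)$ and $L_1((1-y')\N)+Z(\M)$. It shows that $L_1(y'\N)+Z(\M)=z'\M+Z(\M)$ for a central projection $z'\le z$. As $z'$ is $0$ or $z$, one of the algebras $y'\N$ and $(y-y')\N$ is commutative. So $y'$ is $0$ or $y$.

The map $\pi L_1$ is scalar valued on $(1-y)\N$, and it induces a bijection from $y\N/\mathbb Cy$ onto $B(H_\pi)/\mathbb CI$. Adding a suitable scalar valued map, we obtain a unital *-preserving linear bijection $\theta:y\N\to B(H_\pi)$ which satisfies \eqref{E:L1} modulo scalars. We have $[\theta(a^2),\theta(a)]=0$ for self-adjoint $a$, and hence for all $a$.

If $\dim H_\pi\ge3$, then Bre\v sar's theorem gives $\theta=c\varphi$ modulo scalars, and \eqref{E:L1} forces $c=\pm1$. For self-adjoint $a$, the operator $\varphi(a)$ has real spectrum and is the sum of a self-adjoint operator and a scalar. So it is self-adjoint, and $\varphi$ preserves adjoints.

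If $\dim H_\pi=2$, then $y\N\cong M_2$. On the Euclidean space of traceless self-adjoint matrices, with $\langle X,Y\rangle=\fel\Tr XY$, we have
\begin{equation}\label{E:M2}
[[X,Y],Z]=4\langle Y,Z\rangle X-4\langle X,Z\rangle Y .
\end{equation}
So $\theta$ induces an orthogonal transformation of this space. Such a transformation comes from a *-automorphism or *-antiautomorphism $\varphi$ of $M_2$, and we put $c=1$.

In both cases let $J_\pi(A)=\varphi(yA)$ and $\epsilon_\pi=c$. Then $\tau_\pi=\pi L-\epsilon_\pi J_\pi$ is a scalar valued difference of two Lie triple homomorphisms. So it is an additive trace, and (i) follows.

(ii) We embed $\B$ into $\mathcal W=\prod_\pi B(H_\pi)$, where $\pi$ runs through a faithful family of irreducible representations. By (i), there are a unital Jordan *-homomorphism $J:\A\to\mathcal W$ and a central symmetry $\epsilon\in\mathcal W$ such that $\tau=L-\epsilon J$ is an additive trace with values in $Z(\mathcal W)$. It suffices to show that $J$ is a bijection onto $\B$ and that $\epsilon\in\B$, for then \eqref{E:iso} holds with $P=(I+\epsilon)/2$.

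Let $\mathcal T_\A$ be the real vector space of finite sums of double commutators of elements of $\A_s$, and use the same notation for other algebras. Then
\begin{equation}\label{E:T}
\epsilon J(\mathcal T_\A)=L(\mathcal T_\A)=\mathcal T_\B .
\end{equation}
We claim that the squares of the elements of $\mathcal T_\A$ span a dense subspace of $\A_s$. Let $\omega\in\A^*$ vanish on these squares. By polarization and separate weak* continuity, its normal extension vanishes on the squares of the elements of $\mathcal T_\N$. If $f,f'\in\N$ are orthogonal equivalent projections, then $f-f'\in\mathcal T_\N$ by \eqref{E:M2}, so $\omega(f)+\omega(f')=0$. Hence $\omega(f)=0$ whenever $f$ is one of three orthogonal equivalent projections. By assumption $\N$ has no summand of type I$_1$ or I$_2$, so every projection in $\N$ is the sum of an orthogonal family of such projections $f$. Thus $\omega=0$, which proves the claim. The same holds for $\B$.

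Since $J(T^2)=(\epsilon J(T))^2$, it follows from \eqref{E:T} that $J(\A)$ is a dense subspace of $\B$. Suppose that $J(X)=0$ for some $X\in\A_s$. Then $L(X)$ is central, and therefore $X$ is central. For every $Y\in\A_s$ we also have $J(XY)=0$, so $XY$ is central as well. As $\A$ has no one dimensional representation, $X$ vanishes in every irreducible representation, that is, $X=0$. So $J$ is injective, hence isometric on $\A_s$, and $J(\A)=\B$.

Finally, \eqref{E:T} now gives $\epsilon T\in\B$, and hence $\epsilon T^2\in\B$, for all $T\in\mathcal T_\B$. By the claim, $\epsilon\in\B$.
\end{proof}

We now show that the restrictions in (ii) are needed. The additive groups $\mathbb R$ and $\mathbb R^2$ are isomorphic. Together with the identity on the traceless matrices, such an isomorphism gives a bijective map $L$ as in Theorem \ref{T:lin} between the self-adjoint parts of $M_3$ and $M_3\oplus\mathbb C$. These two algebras are not Jordan isomorphic.

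For dimension $2$, let
\[
\A=\{f\in C([-1,1],M_2\otimes M_2):f(0)\in M_2\otimes I\}.
\]
Its irreducible representations have dimension $2$ or $4$. The map $\gamma(a)=(\Tr a)I-a$ is a *-antiautomorphism of $M_2$. So $\beta(x)=\fel(\Tr x)I-(\gamma\otimes\gamma)(x)$ is an involutive Lie triple automorphism of $M_2\otimes M_2$, and it fixes $M_2\otimes I$ pointwise. Put $L(f)(s)=f(s)$ for $s\le0$ and $L(f)(s)=\beta(f(s))$ for $s\ge0$. By Theorem \ref{T:lin}, $L$ defines a homeomorphism of $\App$ preserving the geometric mean. If it had the form \eqref{E:iso}, then $P$ would be $0$ or $I$. Evaluating at one of the points $s=\pm1$, we would obtain two Jordan *-homomorphisms of $\A$ onto $M_4$ whose sum is scalar valued. Then every element of $M_4$ would satisfy a quadratic equation, which is false.

We turn to the semidefinite cones.

\begin{proof}[Proof of Theorem \ref{T:semi}]
Congruences and Jordan *-isomorphisms preserve the geometric mean of invertible elements as well as limits of decreasing sequences. This proves the sufficiency.

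Let $\phi:\A^+\to\B^+$ be a bijection preserving $\gm$. For $A\in\App$ and $B,X\in\A^+$, the equation $A^{-1}\gm X=B$ is equivalent to $X=BAB$. For arbitrary $A\in\A^+$ we have $A\gm X\le\|X\|^\fel A^\fel$. So $A$ is invertible if and only if $A\gm\A^+=\A^+$. Hence $\phi(\App)=\Bpp$, and we may assume that $\phi(I)=I$. Then $\phi$ preserves square roots, so it maps the projections onto the projections. Since it also preserves inverses, the equivalence above gives
\begin{equation}\label{E:BAB}
\phi(BAB)=\phi(B)\phi(A)\phi(B),\quad A\in\App,\ B\in\A^+ .
\end{equation}

Let $L:\A_s\to\B_s$ be the bijection given by Theorem \ref{T:lin}. For a projection $P$ and $X\in\A_s$, we have $XP=0$ if and only if $Pe^{rX}P=P$ for all rational $r$. So \eqref{E:BAB} yields
\begin{equation}\label{E:ker}
XP=0\quad\Longleftrightarrow\quad L(X)\phi(P)=0 .
\end{equation}
It follows that $\phi$ is an order isomorphism between the projection lattices. The element $C=L(I)$ is central by \eqref{E:nil}, and it has trivial kernel by \eqref{E:ker}. Writing $P^\perp=I-P$, we get from \eqref{E:ker} and additivity that
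\[
L(P)\phi(P^\perp)=0,\qquad L(P)\phi(P)=C\phi(P).
\]
Thus $\phi(P)$ and $\phi(P^\perp)$ are orthogonal. Their supremum is $I$. Therefore $\phi(P^\perp)=\phi(P)^\perp$ and $L(P)=C\phi(P)$ for every projection $P$.

We next show that $L$ is bounded. By the assumption on $\B$, there is a projection $Q=\phi(P_0)$ such that $Q$ and $Q^\perp$ both have central support $I$. If $Y\in\B_s$ is annihilated by $Q$ or by $Q^\perp$, then $\|Z\|\le\|Y-Z\|$ for all central $Z$, and so $\|Y\|\le2\operatorname{dist}(Y,Z(\B))$. Decompose $X\in\A_s$ as
\[
X=P_0XP_0+P_0^\perp XP_0^\perp+[P_0,[P_0,X]].
\]
By \eqref{E:ker}, the preceding inequality applies to the images of the first two terms under $L$. The image of the third is $[L(P_0),[L(P_0),L(X)]]$, which depends only on $L(X)$ modulo the center. As $L$ is continuous modulo the center, it is bounded and hence real linear.

The range of $L$ thus lies in the closure of $C\B$, so $C$ is invertible. The bounded linear bijection $J=C^{-1}L$ maps projections to projections. It therefore preserves their orthogonality, and by the spectral theorem it preserves squares. So it extends to a Jordan *-isomorphism $J:\A\to\B$. Both $J$ and $CJ$ preserve double commutators. This gives $(C^3-C)Q\B Q^\perp=0$, whence $C^2=I$.

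Let $V\in(I-C)Q\B Q^\perp$ with $\|V\|<1$, and put $A=J^{-1}(I+V+V^*)$. Then $P_0AP_0=P_0$, and $\phi(A)=(I+V+V^*)^{-1}$ because $CV=-V$. By \eqref{E:BAB},
\[
Q=Q(I+V+V^*)^{-1}Q=Q+VV^*+(VV^*)^2+\cdots .
\]
So $V=0$, and it follows that $C=I$. Thus $\phi=J$ on $\App$ and on the projections. By \eqref{E:BAB}, the same is true at every element $PAP$ with $A\in\App$ and $P$ a projection.

Finally, let $B\in\A^+$, let $t>0$, and let $P$ be the spectral projection of $B$ for $[t,\infty[$. The element $B\gm P=B^\fel P$ is of the form just mentioned, so $\phi(B)\gm J(P)=J(B^\fel P)$. For positive $S,T$ the operator matrix $\left(\begin{smallmatrix}S&S\gm T\\ S\gm T&T\end{smallmatrix}\right)$ is positive. If $T\le I$, this implies $S\ge(S\gm T)^2$. Hence $\phi(B)\ge J(BP)$. Letting $t\downarrow0$, we obtain $\phi(B)\ge J(B)$. The same argument for $\phi^{-1}$ and $J^{-1}$ gives $B\ge J^{-1}(\phi(B))$. Therefore $\phi(B)=J(B)$.
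\end{proof}

Three questions remain open. The first is whether every additive Lie triple homomorphism between the self-adjoint parts of $C^*$-algebras is continuous modulo the center. If so, that condition could be omitted from Theorem \ref{T:lin}. The second is to describe the non-bijective preservers on the positive semidefinite cones of von Neumann algebras. The third is to find the analogue of Theorem \ref{T:form} for the open cones of JB-algebras.

\end{document}
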